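\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate,hyperref}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{facts}[theorem]{Facts}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\LL}{\mathcal L}
\newcommand{\FF}{\mathbb F}
\newcommand{\GG}{\mathbb G}
\newcommand{\UU}{\mathbb U}
\newcommand{\DD}{\mathbb D}
\newcommand{\Sol}{\mathbb S}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\dbl}[1]{[\![#1]\!]}
\newcommand{\Pc}[1]{\textup{(P$_{#1}$)}}
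\newcommand{\Fc}[1]{\textup{(F$_{#1}$)}}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{When does stochastic parabolicity depend on $q$?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider systems of SPDEs of order $2m$ on the torus, with variable random coefficients and multiplicative noise of order $m$, in the spaces $L^p((0,T)\times\Omega;L^q)$ with $1<p,q<\infty$. Our parabolicity condition requires exponential decay of one moment of the matrix SDE defined by the symbols. For the initial value problem the relevant moment has order $p$. For maximal regularity it has order $\max\{p,q,2\}$. The latter condition is always sufficient. It is necessary if $p\ge\max\{q,2\}$, and for all $p,q$ if the principal symbols are scalar or continuous in time. An example shows that necessity can fail otherwise. For the equation of Brze\'zniak and Veraar we also settle the critical case and the trace estimate for $p<2$.
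\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting}
Let $W=(w^k)_{k\ge1}$ be a sequence of independent Brownian motions with respect to a filtration $(\F_t)$ satisfying the usual conditions. Fix $m>0$ and $T<\infty$. On $\T^d=(\R/2\pi\Z)^d$ we study the system
\begin{equation}\label{eq:main}
\left\{\begin{aligned}
du+Au\,dt&=f\,dt+(Bu+g)\,dW,\qquad t\in[0,T],\\
u(0)&=u_0,
\end{aligned}\right.
\end{equation}
for a $\CC^N$-valued unknown. The operators $A$ and $B=(B_k)_{k\ge1}$ are differential or pseudo-differential, of orders $2m$ and $m$, with matrix symbols $a(t,\omega,x,\xi)$ and $b(t,\omega,x,\xi)$. Since $B$ has half the order of $A$, solvability depends on a balance between the two. We want to determine that balance when $u$ is measured in $L^p$ with respect to $(t,\omega)$ and in $L^q$ with respect to $x$.

\subsection{Known results}
For real scalar equations of second order, the classical condition of the $L^2$-theory also gives an $L^p$-theory \cite{Kry}. Brze\'zniak and Veraar \cite{BV} discovered that this is not a general principle. They considered
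\begin{equation}\label{eq:BV}
du=\Delta u\,dt+\big(2\alpha\,\partial_xu+2\beta(-\Delta)^{1/2}u\big)\,dw\qquad\text{on }\T,
\end{equation}
with $\alpha,\beta\in\R$. They proved well-posedness in $L^p(\Omega;L^q)$ for $2\alpha^2+2\beta^2(p-1)<1$, and ill-posedness when the strict inequality is reversed. Thus $q$ plays no role in their result. Forcing terms and the case of equality are not treated in \cite{BV}, and the estimate of $\sup_t\|u(t)\|$ in the trace space is left open there for $p<2$.

Later work falls into two groups. Maximal regularity in $L^p(L^q)$ is known when $B$ is small \cite{NVW3}. It is also known for second order systems whose noise matrices are diagonal \cite{MR,PV,AV} or, if $p=q$, nearly diagonal \cite{KL}. In particular, Agresti and Veraar \cite{AV} allow $p\neq q$ and variable coefficients on $\T^d$.

For general $B$ there are sufficient coercivity conditions depending on $p$. They are due to Du, Liu and Zhang \cite{DLZ} for second order systems, to Wang and Du \cite{WD} for higher order equations, and to Neelima and \v Si\v ska \cite{NS} and Gnann, Hoogendijk and Veraar \cite{GHV} in the variational setting. These conditions give moments of Hilbert space norms and, in \cite{DLZ,WD}, Schauder estimates. Wang and Du ask whether their condition suffices for an $L^p$-theory. For constant coefficients and second moments, Lototsky and Zhong \cite{LZ} proposed a stochastic analogue of the Petrovskii condition.

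\subsection{New results}
For fixed $(x,\xi)$ let $X(t,s)=X(t,s;x,\xi)$ solve the matrix equation
\begin{equation}\label{eq:X}
d_tX=-a(t,x,\xi)X\,dt+\sum_kb_k(t,x,\xi)X\,dw^k,\qquad X(s,s)=I.
\end{equation}
For $r\in(1,\infty)$ we use the following condition.
\begin{enumerate}
\item[\Pc{r}] There are $M,\delta>0$ such that for all $x,\xi$ and $0\le s\le t\le T$,
\[\E\big(|X(t,s;x,\xi)|^r\,\big|\,\F_s\big)\le Me^{-\delta|\xi|^{2m}(t-s)}\quad\text{a.s.}\]
\end{enumerate}
Throughout the paper
\[p,q\in(1,\infty),\qquad \nu=\max\{p,q,2\}.\]
Without smallness or commutativity assumptions, we prove the following.
\begin{itemize}
\item Under \Pc{p} the initial value problem is well-posed in $L^p(L^q)$ for every $q$, with optimal smoothing and with the trace estimate (Theorem \ref{thm:ivp}).
\item Under \Pc{\nu} the system has maximal $L^p(L^q)$-regularity (Theorem \ref{thm:mr}).
\item Maximal regularity is \emph{equivalent} to \Pc{\nu} if $p=\nu$, or if the principal symbols are scalar, or if they are continuous in time. For deterministic autonomous systems, \Pc{p} is necessary in the first statement (Theorem \ref{thm:sharp}).
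\end{itemize}
In particular, \eqref{eq:BV} with a forcing term has maximal $L^p(L^q)$-regularity if and only if
\begin{equation}\label{eq:newcond}
2\alpha^2+2\beta^2\big(\max\{p,q,2\}-1\big)<1.
\end{equation}
So the parabolicity condition for the inhomogeneous problem does depend on $q$. The homogeneous problem also depends on $q$ when $2\alpha^2+2\beta^2(p-1)=1$ and $\beta\ne0$. There the solution lies in $L^p(L^q)$ for all initial values in $L^q$ exactly when $p\ge\max\{2,q'\}$ (Theorem \ref{thm:BV}). We also answer the question of Wang and Du positively on the torus (Remark \ref{rem:WD}).

\subsection{Additional remarks}
The exponent $\nu$ arises as follows. Each dyadic frequency block is amplified by a random factor, and the factors of distant blocks are almost independent. A forcing term can keep many blocks active at once. If they occupy the same region of space, the $L^q$-norm adds them in $\ell^2$. If they occupy disjoint regions, it adds them in $\ell^q$. The law of large numbers then produces the moments of orders $2$ and $q$, whatever $p$ may be.

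Several tools are borrowed. Our parametrix is a stochastic version of the classical one for parabolic pseudo-differential operators \cite{Iwa}. Subtracting the solution of an auxiliary stochastic heat equation is a familiar device, see \cite{KL,PV}. The passage from integrability to exponential decay is Datko's argument \cite{Dat}. For additive noise, necessary conditions of a different, geometric kind are derived from maximal regularity in \cite{LNVW}.

We work only on the torus. For systems that are merely measurable in time and for $p<\nu$, our necessary and sufficient conditions differ. Proposition \ref{prop:counter} shows that \Pc{\nu} is not necessary in that case.

\subsection{Organization}
\begin{itemize}
\item Section \ref{sec:pre} collects facts on symbols and introduces the function spaces.
\item Section \ref{sec:wp} proves that the conditions are sufficient.
\item Section \ref{sec:sharp} proves the converse statements.
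\item Section \ref{sec:ex} treats \eqref{eq:BV}, coefficients of low regularity, and the counterexample.
\item Appendix \ref{app} contains the estimates for \eqref{eq:X}.
\end{itemize}

\section{Preliminaries}\label{sec:pre}

\subsection{Symbols}
Matrices carry the operator norm, and sequences the $\ell^2$-norm. Functions take values in $\CC^N$ or $\ell^2(\CC^N)$, and we omit the target from the notation. Put $e_n(x)=e^{in\cdot x}$, $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$ and $\Lambda=(1-\Delta)^m$. The class $S^\mu$ consists of the smooth functions $c$ on $\T^d\times\R^d$ for which all seminorms
\[|c|_{\mu,K}=\max_{|\alpha|+|\beta|\le K}\sup_{x,\xi}\langle\xi\rangle^{|\alpha|-\mu}|\partial_\xi^\alpha\partial_x^\beta c(x,\xi)|\]
are finite. We set $\Op(c)h=\sum_{n\in\Z^d}c(\cdot,n)\hat h(n)e_n$.

Let $(\varphi_j)_{j\ge0}$ be a standard dyadic partition of unity, with $\varphi_j$ supported in $\{2^{j-1}\le|\xi|\le2^{j+1}\}$ for $j\ge1$, and let $P_j=\Op(\varphi_j)$. Put $D_0=\{|\xi|\le4\}$ and $D_j=\{2^{j-2}\le|\xi|\le2^{j+2}\}$. Choose cut-offs $\tilde\varphi_j$, bounded in $S^0$, supported in $D_j$ and equal to $1$ on the support of $\varphi_j$. Finally, let
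\[\lambda_j=2^{2mj},\qquad\Phi_j(x)=2^{jd}\big(1+2^j\operatorname{dist}(x,0)\big)^{-d-1}.\]
The following facts are standard. They are obtained by expanding in a Fourier series in $x$ and integrating by parts in $\xi$; see \cite[Chapter 4]{RT} for the periodic calculus.

\begin{facts}\label{facts}
Let $c\in S^\mu$, $c'\in S^{\mu'}$ and $\gamma>0$.
\begin{enumerate}[(i)]
\item For some $K$ and $c_0>0$ we have, pointwise,
\begin{align*}
|P_k\Op(c)P_jh|&\lesssim|c|_{\mu,K}\,2^{j\mu-\gamma|j-k|}\,\Phi_j*|P_jh|,\\
|e^{-t\Lambda}P_jh|&\lesssim e^{-c_0\lambda_jt}\,\Phi_j*|P_jh|.
\end{align*}
\item The operator $\Op(c)\Op(c')-\Op(cc')$ has a symbol in $S^{\mu+\mu'-1}$, each seminorm of which is $\lesssim|c|_{\mu,K}|c'|_{\mu',K}$ for some $K$. Likewise, $\Op(c)^*-\Op(c^*)$ has a symbol in $S^{\mu-1}$.
\item Let $2^j\le|\xi|<2^{j+1}$ and let $n$ be a lattice point nearest to $\xi$. Uniformly for $c$ and $\psi$ in bounded subsets of $S^\mu$ and $C^\infty(\T^d)$,
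\begin{align*}
e_{-n}\Op(c)(\psi e_n)&=c(\cdot,\xi)\psi+O(|\xi|^{\mu-1})&&\text{in }C^\infty,\\
e_{-n}P_k(\psi e_n)&=\varphi_k(n)\psi+O(2^{-j-\gamma|j-k|})&&\text{in }L^\infty.
\end{align*}
\end{enumerate}
\end{facts}

\subsection{Function spaces and stochastic integrals}
The Bessel potential and Besov norms on $\T^d$ satisfy
\[\|h\|_{H^{\sigma,q}}\eqsim\|(2^{j\sigma}P_jh)_j\|_{L^q(\ell^2)},\qquad\|h\|_{B^\sigma_{q,p}}=\|(2^{j\sigma}P_jh)_j\|_{\ell^p(L^q)},\]
and $B^\sigma_{q,1}\subseteq H^{\sigma,q}\subseteq B^\sigma_{q,\infty}$; see \cite{ST}. Write $\Omega_T=(0,T)\times\Omega$. Data and solutions are always progressively measurable. We use three known results.

First, the Hardy--Littlewood maximal operators in $t$ and in $x$, acting on each coordinate, are bounded on $L^p(\R;L^q(\T^d;\ell^2))$; see \cite{RdF}.

Second, if $E$ is $L^q$ or $L^q(L^\nu)$, then by \cite{NVW1}
\begin{equation}\label{eq:BDG}
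\E\sup_{t\le T}\Big\|\int_0^t\phi\,dW\Big\|_E^p\lesssim\E\Big\|\Big(\int_0^T|\phi|^2dt\Big)^{1/2}\Big\|_E^p.
\end{equation}

Third, call $(p,q)$ \emph{admissible} if $p>2$ and $q\ge2$, or if $p=q=2$. For such pairs, \cite[Theorem 1.1]{NVW2} and a rescaling of time give, for $L\ge1$,
\begin{equation}\label{eq:NVW}
\Big\|\int_0^te^{-L(t-s)\Lambda}G(s)\,dW(s)\Big\|_{L^p(\Omega_T;H^{\sigma+2m,q})}\lesssim L^{-1/2}\|G\|_{L^p(\Omega_T;H^{\sigma+m,q})}.
\end{equation}

To cover all $p$ and $q$ we need another norm for stochastic integrands. Let $\mathcal D_j$ be the partition of $[0,T)$ into $2^{\lceil2mj\rceil}$ equal intervals. Their length is comparable to $\lambda_j^{-1}$. Define
\[[h]_j^p=\sum_{I\in\mathcal D_j}|I|\,\E\Big\|\Big(\frac1{|I|}\int_I|h(t)|^2dt\Big)^{1/2}\Big\|_{L^q}^p.\]
Define $\dbl h_j$ in the same way, with the $L^\nu$-average over $I$ in place of the $L^2$-average. The inequalities of H\"older and Minkowski give
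\begin{equation}\label{eq:compare}
[h]_j+\|h\|_{L^p(\Omega_T;L^q)}\le2\dbl h_j,\quad[h]_k\le2^{1+m|j-k|}[h]_j,\quad[\Phi_j*|h|]_j\lesssim[h]_j.
\end{equation}
Let $\GG^\sigma$ be the space of processes with $\|g\|_{\GG^\sigma}^p=\sum_j2^{j\sigma p}[P_jg]_j^p<\infty$, and put
\[\FF^\sigma=L^p(\Omega_T;B^\sigma_{q,p}),\qquad\UU^\sigma=\FF^\sigma\cap\GG^\sigma,\qquad\DD^\sigma=\FF^\sigma\times\GG^{\sigma+m}.\]
By Facts \ref{facts}(i) and \eqref{eq:compare}, a progressive family of symbols that is bounded in $S^\mu$ maps $\FF^{\sigma+\mu}$ to $\FF^\sigma$ and $\GG^{\sigma+\mu}$ to $\GG^\sigma$.

\begin{lemma}\label{lem:kernel}
Fix $c>0$ and let $\rho\ge c\lambda_j$. Let $\phi(t,s)$ be progressive in $s$, with $|\phi(t,s)|\le e^{-\rho(t-s)}G(s)$ pointwise. Then
\begin{align*}
\dbl{\textstyle\int_0^te^{-\rho(t-s)}F(s)\,ds}_j&\lesssim(\lambda_j/\rho)^{1/\nu}\lambda_j^{-1}\|F\|_{L^p(\Omega_T;L^q)},\\
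\dbl{\textstyle\int_0^t\phi(t,s)\,dW(s)}_j&\lesssim(\lambda_j/\rho)^{1/\nu}\lambda_j^{-1/2}[G]_j,\\
\dbl{e^{-\rho t}h}_j&\lesssim\lambda_j^{-1/p}\|h\|_{L^p(\Omega;L^q)}.
\end{align*}
Here $F$ and $h$ need not be adapted.
\end{lemma}

\begin{proof}
List the intervals of $\mathcal D_j$ as $I_0,I_1,\dots$. For $s\in I_l$ and $l\le i$,
\[\Big(\frac1{|I_i|}\int_{I_i}\one_{t>s}\,e^{-\nu\rho(t-s)}dt\Big)^{1/\nu}\lesssim(\lambda_j/\rho)^{1/\nu}e^{-c'(i-l)}=:k_{i-l}.\]
Consider the norm of $L^p(\Omega;L^q(L^\nu(I_i,dt/|I_i|)))$. By Minkowski's inequality, the first process has norm at most a constant times
\[\sum_{l\le i}k_{i-l}\int_{I_l}\|F(s)\|_{L^p(\Omega;L^q)}\,ds.\]
By \eqref{eq:BDG} and Minkowski's inequality, which applies since $\nu\ge2$, the second has norm at most a constant times
\[\sum_{l\le i}k_{i-l}\|G\|_{L^p(\Omega;L^q(L^2(I_l)))}.\]
Young's inequality in $\ell^p$ and H\"older's inequality give the first two estimates. The third is the summation of a geometric series.
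\end{proof}

It\^o differentials of distribution-valued processes are understood for each Fourier coefficient separately.

\begin{lemma}\label{lem:trace}
If $u\in\FF^{\sigma+2m}$ and $du=F\,dt+G\,dW$ with $(F,G)\in\DD^\sigma$, then
\[\|u\|_{L^p(\Omega;C([0,T];B^{\sigma+2m-2m/p}_{q,p}))}\lesssim\|u\|_{\FF^{\sigma+2m}}+\|(F,G)\|_{\DD^\sigma}.\]
\end{lemma}

\begin{proof}
For $I\in\mathcal D_j$, compare $P_ju(t)$ with $P_ju(s)$ and average over $s\in I$. By \eqref{eq:BDG},
\begin{multline*}
\E\sup_I\|P_ju\|_q^p\lesssim\frac1{|I|}\int_I\E\|P_ju\|_q^p\,dt\\
+|I|^{p-1}\int_I\E\|P_jF\|_q^p\,dt+\E\|P_jG\|_{L^q(L^2(I))}^p.
\end{multline*}
Multiply by $2^{j(\sigma+2m)p}|I|$ and sum over $I$ and $j$. This bounds
\[\sum_j2^{j(\sigma+2m-2m/p)p}\,\E\sup_{[0,T]}\|P_ju\|_q^p.\]
Each $P_ju$ is continuous, so the lemma follows.
\end{proof}

\section{Well-posedness}\label{sec:wp}

\subsection{Assumptions and solution concepts}
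Our standing assumption is the following.
\begin{enumerate}
\item[\textbf{(S)}] $A=\Op(a)$ and $B=\Op(b)$. The symbols are progressive for each $(x,\xi)$. They are bounded in $S^{2m}$ and $S^m$, respectively, uniformly in $(t,\omega)$.
\end{enumerate}

\begin{definition}
An \emph{$L^p$-solution} of \eqref{eq:main} is an adapted process that belongs to $L^p(\Omega;C([0,T];H^{-k,2}))$ for some $k$ and satisfies \eqref{eq:main}. The pair $(A,B)$ has \emph{maximal $L^p(H^{\sigma,q})$-regularity} if for $u_0=0$, $g=0$ and every $f\in L^p(\Omega_T;H^{\sigma,q})$ there is a unique $L^p$-solution, and
\begin{equation}\label{eq:MR}
\|u\|_{L^p(\Omega_T;H^{\sigma+2m,q})}\le C\|f\|_{L^p(\Omega_T;H^{\sigma,q})}.
\end{equation}
\end{definition}

Some of the converse results require principal symbols.
\begin{enumerate}
\item[\textbf{(H)}] As $\rho\to\infty$, the functions $\rho^{-2m}a(t,\omega,x,\rho\vartheta)$ and $\rho^{-m}b(t,\omega,x,\rho\vartheta)$ converge to limits $a_0$ and $b_0$, uniformly in $(t,\omega,x)$ and $|\vartheta|=1$.
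\end{enumerate}
Under (H), freeze $(t,\omega,x,\vartheta)$. On a separate probability space, with expectation $\E'$, solve the constant coefficient equation
\[dY(\tau)=-a_0Y(\tau)\,d\tau+b_0Y(\tau)\,dW'(\tau),\qquad Y(0)=I.\]
The frozen version of \Pc{r} reads as follows.
\begin{enumerate}
\item[\Fc{r}] There are $M,\delta>0$ such that for almost every $(t,\omega)$ and all $x,\vartheta$ and $\tau\ge0$ we have $\E'|Y(\tau)|^r\le Me^{-\delta\tau}$.
\end{enumerate}

\begin{proposition}\label{prop:check}
Assume {\rm(S)} and let $r\in(1,\infty)$.
\begin{enumerate}[\rm(i)]
\item \Pc{r} holds if, for some $\delta,R>0$, almost every $(t,\omega)$, all $x$, all $|\xi|\ge R$ and all unit vectors $\zeta\in\CC^N$,
\begin{equation}\label{eq:coer}
2\re(a\zeta,\zeta)-\sum_k|b_k\zeta|^2-(r-2)\sum_k\big(\re(b_k\zeta,\zeta)\big)^2\ge\delta|\xi|^{2m}.
\end{equation}
\item If {\rm(H)} holds and $N=1$, then \Fc{r} implies \Pc{r}, and \Fc{r} is equivalent to
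\begin{equation}\label{eq:scalar}
\operatorname*{ess\,inf}_{t,\omega}\ \min_{x,\vartheta}\big(2\re a_0-|\im b_0|^2-(r-1)|\re b_0|^2\big)>0.
\end{equation}
\item If {\rm(H)} holds and $(a_0,b_0)$ is continuous in $t$, uniformly in the other variables, then \Fc{r} implies \Pc{r}.
\end{enumerate}
\end{proposition}

Inequality \eqref{eq:coer} is the coercivity condition of \cite{GHV}, applied to \eqref{eq:X}.

\begin{proof}
By \eqref{eq:local}, \Pc{r} only has to be checked for large $|\xi|$.

(i): By It\^o's formula, $e^{r\delta|\xi|^{2m}(t-s)/2}|X(t,s)\zeta|^r$ is a positive local supermartingale.

(ii): The explicit solution gives $\E'|Y(\tau)|^r=e^{-r\tau D/2}$, where $D$ is the expression in brackets in \eqref{eq:scalar}. By (H), \eqref{eq:scalar} implies \eqref{eq:coer}.

(iii): Choose $\tau$ with $Me^{-\delta\tau}\le4^{-r}$. Compare \eqref{eq:X} with the equation whose coefficients are the principal symbols frozen at time $s$. By \eqref{eq:stab},
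\[\E\big(|X(s+\tau|\xi|^{-2m},s)|^r\,\big|\,\F_s\big)\le2^{-r}\]
for all large $|\xi|$, uniformly in $s$ and $x$. Iterate this bound and use \eqref{eq:local} on the last interval.
\end{proof}

\subsection{Well-posedness results}

\begin{theorem}\label{thm:ivp}
Assume {\rm(S)} and \Pc{p}. Let $\sigma\in\R$ and $\sigma_0=\sigma+2m-2m/p$. For $f=0$, $g=0$ and every $u_0\in L^p(\Omega,\F_0;B^{\sigma_0}_{q,p})$, problem \eqref{eq:main} has a unique $L^p$-solution, and
\begin{equation}\label{eq:ivp}
\|u\|_{L^p(\Omega_T;H^{\sigma+2m,q})}+\|u\|_{L^p(\Omega;C([0,T];B^{\sigma_0}_{q,p}))}\le C\|u_0\|_{L^p(\Omega;B^{\sigma_0}_{q,p})}.
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:mr}
Assume {\rm(S)} and \Pc{\nu}. Then $(A,B)$ has maximal $L^p(H^{\sigma,q})$-regularity for every $\sigma\in\R$. If $(p,q)$ is admissible, then \eqref{eq:main} with $u_0=0$ has a unique $L^p$-solution also when $g\in L^p(\Omega_T;H^{\sigma+m,q})$, and
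\begin{equation}\label{eq:SMR}
\|u\|_{L^p(\Omega_T;H^{\sigma+2m,q})}\le C\big(\|f\|_{L^p(\Omega_T;H^{\sigma,q})}+\|g\|_{L^p(\Omega_T;H^{\sigma+m,q})}\big).
\end{equation}
\end{theorem}

In both theorems $C$ depends on $(A,B)$ only through $M$, $\delta$ and the bounds in (S).

We first solve the equation in the Besov scale. Let $\Sol^\sigma$ be the Banach space of all $u\in\UU^{\sigma+2m}$ such that $u(0)=0$ and $du=F\,dt+G\,dW$ with $(F,G)\in\DD^\sigma$. Its norm is $\|u\|_{\UU^{\sigma+2m}}+\|(F,G)\|_{\DD^\sigma}$. For $\theta\ge0$ define the bounded operator
\[\LL_\theta:\Sol^\sigma\to\DD^\sigma,\qquad\LL_\theta u=(F+Au+\theta\Lambda u,\ G-Bu),\]
and write $\LL=\LL_0$. By Lemma \ref{lem:trace}, if $\LL u=(f,g)$, then $u$ is an $L^p$-solution of \eqref{eq:main} with $u_0=0$.

\begin{lemma}\label{lem:large}
Assume {\rm(S)} and let $\sigma\in\R$. There is $L_0$ such that for $L\ge L_0$ the operator $\LL_L$ is invertible, and $\|u\|_{\UU^{\sigma+2m}}\le\|\LL_Lu\|_{\DD^\sigma}$. The same $L_0$ works when $A$ is replaced by $A+\kappa$ with $\kappa\ge0$.
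\end{lemma}

\begin{proof}
Let
\[\mathcal K(F,G)(t)=\int_0^te^{-(t-s)(L\Lambda+\kappa)}\big(F(s)\,ds+G(s)\,dW(s)\big).\]
By Facts \ref{facts}(i), \eqref{eq:compare} and Lemma \ref{lem:kernel} with $\rho=c_0L\lambda_j$, the map $\mathcal K:\DD^\sigma\to\UU^{\sigma+2m}$ has norm $O(L^{-1/\nu})$. Hence for large $L$ the contraction principle applies to $u=\mathcal K(f-Au,g+Bu)$ and gives the stated bound.
\end{proof}

\begin{proposition}\label{prop:iso}
Under {\rm(S)} and \Pc{p}, the operator $\LL:\Sol^\sigma\to\DD^\sigma$ is an isomorphism for every $\sigma\in\R$. Moreover, $L^p$-solutions are unique.
\end{proposition}

\begin{proof}
\emph{Step 1} -- A parametrix. Lemma \ref{lem:Z} provides $\eta>0$ and random variables $Z_j(s)$ such that
\begin{equation}\label{eq:Zuse}
|\tilde\varphi_jX(t,s)|_{0,K}\le Z_j(s)e^{-\eta\lambda_j(t-s)},\qquad\E(Z_j(s)^p\,|\,\F_s)\le C.
\end{equation}
We take $\gamma$ large in terms of $\sigma$ and $m$, and then $K$ large enough for the uses of Facts \ref{facts} below.

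Let $\kappa\ge0$. Suppose that $c_j(t,s)$ are symbols, adapted in $t$, whose relevant $S^\mu$-seminorms are $\lesssim Z_j(s)e^{-\eta\lambda_j(t-s)}$. Put
\begin{equation}\label{eq:T}
\mathcal Tf(t)=\sum_j\int_0^te^{-\kappa(t-s)}\Op(c_j(t,s))P_jf(s)\,ds.
\end{equation}
By Facts \ref{facts}(i),
\begin{equation}\label{eq:point}
\begin{aligned}
|P_k\mathcal Tf|&\lesssim\sum_j2^{j\mu-\gamma|j-k|}h_j,\\
h_j(t)&=\int_0^te^{-(\eta\lambda_j+\kappa)(t-s)}\,\Phi_j*\big(Z_j(s)|P_jf(s)|\big)\,ds.
\end{aligned}
\end{equation}
Since $f(s)$ is $\F_s$-measurable, \eqref{eq:Zuse} and Lemma \ref{lem:kernel} give
\[\dbl{h_j}_j\lesssim\Big(\frac{\lambda_j}{\lambda_j+\kappa}\Big)^{1/\nu}\lambda_j^{-1}\|P_jf\|_{L^p(\Omega_T;L^q)}.\]
By \eqref{eq:compare}, the series \eqref{eq:T} converges and defines a bounded map $\FF^\sigma\to\UU^{\sigma+2m-\mu}$. As a map into $\UU^{\sigma+2m-\mu-1}$, its norm is $\lesssim\sup_j2^{-j}(\lambda_j/(\lambda_j+\kappa))^{1/\nu}$. This tends to $0$ as $\kappa\to\infty$.

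Let $Q_\kappa$ be the operator \eqref{eq:T} with $c_j=\tilde\varphi_jX$. For fixed $x$ and $n$, the process
\[z(t)=\int_0^te^{-\kappa(t-s)}X(t,s;x,n)\hat f(s,n)\,ds\]
solves $dz+(a+\kappa)z\,dt=\hat f\,dt+bz\,dW$. Indeed, $X(t,s)=X(t,0)X(s,0)^{-1}$, so the product rule applies. Multiply by $\varphi_j(n)e_n(x)$ and sum over $n$ and $j$. We obtain $Q_\kappa f\in\Sol^\sigma$ and
\begin{equation}\label{eq:param}
\LL Q_\kappa f+(\kappa Q_\kappa f,0)=(f,0)+R_\kappa f.
\end{equation}
The two components of $R_\kappa$ are given by \eqref{eq:T} with $\Op(c_j)$ replaced by $A\Op(c_j)-\Op(ac_j)$ and by $\Op(bc_j)-B\Op(c_j)$. By Facts \ref{facts}(ii), they are of the type just considered, with $\mu=2m-1$ and $\mu=m-1$. Hence $R_\kappa:\FF^\sigma\to\DD^{\sigma+1}$ is bounded, and $\|R_\kappa\|_{\FF^\sigma\to\DD^\sigma}\to0$ as $\kappa\to\infty$.

\emph{Step 2} -- Surjectivity. Multiplication by $e^{-\kappa t}$ allows us to replace $A$ by $A+\kappa$. The left side of \eqref{eq:param} then becomes $\LL Q_\kappa f$. Fix $L=L_0$. Given $(f,g)\in\DD^\sigma$, let $v=\LL_L^{-1}(f,g)$. Then $\LL v=(f-L\Lambda v,g)$, and so
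\[\LL(v+Q_\kappa L\Lambda v)=(f,g)+R_\kappa L\Lambda v.\]
For large $\kappa$ the last term has norm at most $\frac12\|(f,g)\|_{\DD^\sigma}$. A Neumann series gives a right inverse of $\LL$. Its norm is controlled by $M$, $\delta$ and the bounds in (S).

\emph{Step 3} -- Injectivity. Adding $\theta\Lambda$ to $A$ multiplies $X$ by $e^{-\theta\langle\xi\rangle^{2m}(t-s)}$, and so preserves \Pc{p}. Thus $\LL_\theta$ is surjective for every $\theta\in[0,L_0]$. The index of a semi-Fredholm operator is constant along a norm continuous path of such operators \cite[Theorem IV.5.17]{Kato}. Since $\LL_{L_0}$ is invertible, so is $\LL_0$.

Finally, the difference of two $L^p$-solutions belongs to $\Sol^\sigma$ for sufficiently negative $\sigma$. It lies in the kernel of $\LL$ and therefore vanishes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ivp}]
Let $v(t)=\sum_j\Op(\tilde\varphi_jX(t,0))P_ju_0$. Repeat Step 1 above with
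\[h_j(t)=e^{-\eta\lambda_jt}Z_j(0)\,\Phi_j*|P_ju_0|,\]
using the third estimate of Lemma \ref{lem:kernel}. This shows that $v\in\UU^{\sigma+2m}$, and that $v$ solves \eqref{eq:main} with initial value $u_0$ and some $(f,g)\in\DD^{\sigma+1}$. The norms of $v$ and $(f,g)$ are bounded by that of $u_0$.

Then $u=v-\LL^{-1}(f,g)$ is the required solution, and Lemma \ref{lem:trace} bounds the second term in \eqref{eq:ivp}. The correction $\LL^{-1}(f,g)$ lies in $\FF^{\sigma+2m+1}\subseteq L^p(\Omega_T;H^{\sigma+2m,q})$. It remains to estimate $v$ in the latter space.

With $y_j=2^{j\sigma_0}Z_j(0)\|P_ju_0\|_q$ we have
\[t^{1/p}\|v(t)\|_{B^{\sigma+2m}_{q,1}}\lesssim\sum_j(\lambda_jt)^{1/p}e^{-\eta\lambda_jt}y_j.\]
The kernel on the right has bounded sums in $j$ and bounded integrals with respect to $dt/t$. Schur's test gives $\int_0^T\|v(t)\|_{H^{\sigma+2m,q}}^pdt\lesssim\sum_jy_j^p$. Now take expectations and use \eqref{eq:Zuse}.
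\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mr}]
\emph{Step 1} -- The case $g=0$. By Jensen's inequality, \Pc{\nu} implies \Pc{p}. Since $f\in\FF^{\sigma-1/2}$, the solution is $u=Q_0f-\LL^{-1}R_0f$. The second term lies in $\FF^{\sigma+2m+1/2}$ and satisfies \eqref{eq:MR}. For the first term, \eqref{eq:point} and the two maximal inequalities give, for almost every $\omega$,
\begin{align*}
\|Q_0f\|_{L^p(0,T;H^{\sigma+2m,q})}&\lesssim\|(2^{j\sigma}\lambda_jh_j)_j\|_{L^p(0,T;L^q(\ell^2))}\\
&\lesssim\|(Z_jy_j)_j\|_{L^p(0,T;L^q(\ell^2))},
\end{align*}
where $y_j=2^{j\sigma}|P_jf|$.

Fix $s$. By Lemma \ref{lem:Z}, we may take $Z_j(s)$ with bounded conditional moments of order $\nu$. The functions $y_j(s)$ are $\F_s$-measurable. We use Jensen's inequality with $\nu\ge p$, and then Minkowski's inequality with $\nu\ge q$ and $\nu\ge2$:
\begin{align*}
\E\big(\|(Z_jy_j)_j\|_{L^q(\ell^2)}^p\,\big|\,\F_s\big)^{1/p}&\le\E\big(\|(Z_jy_j)_j\|_{L^q(\ell^2)}^\nu\,\big|\,\F_s\big)^{1/\nu}\\
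&\le\big\|\big(\E(Z_j^\nu|\F_s)^{1/\nu}y_j\big)_j\big\|_{L^q(\ell^2)}\lesssim\|f(s)\|_{H^{\sigma,q}}.
\end{align*}
Integrating the $p$-th power over $\Omega_T$ proves \eqref{eq:MR}.

\emph{Step 2} -- General $g$. By \eqref{eq:NVW} and the contraction principle, for large $L$ the problem
\[dv+L\Lambda v\,dt=(Bv+g)\,dW,\qquad v(0)=0,\]
has a solution with $\|v\|_{L^p(\Omega_T;H^{\sigma+2m,q})}\lesssim\|g\|_{L^p(\Omega_T;H^{\sigma+m,q})}$. Add to $v$ the solution from Step 1 with forcing $f+(L\Lambda-A)v$.
\end{proof}

\section{Sharpness of the conditions}\label{sec:sharp}

\begin{theorem}\label{thm:sharp}
Assume {\rm(S)} and fix $p,q\in(1,\infty)$ and $\sigma\in\R$.
\begin{enumerate}[\rm(i)]
\item Maximal $L^p(H^{\sigma,q})$-regularity implies \Pc{p}. Under {\rm(H)} it also implies \Fc{\nu}.
\item Maximal $L^p(H^{\sigma,q})$-regularity is equivalent to \Pc{\nu} in each of the following cases:
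\begin{enumerate}[\rm(a)]
\item $p\ge\max\{q,2\}$;
\item {\rm(H)} holds and $N=1$;
\item {\rm(H)} holds and $(a_0,b_0)$ is continuous in $t$, uniformly in the other variables.
\end{enumerate}
In case {\rm(b)} it is also equivalent to \eqref{eq:scalar} with $r=\nu$.
\item If {\rm(H)} holds and $a,b$ do not depend on $(t,\omega)$, then the conclusion of Theorem \ref{thm:ivp} is equivalent to \Pc{p}.
\end{enumerate}
\end{theorem}

We first transfer maximal regularity to finite families of SDEs. Write $\lambda(\xi)=|\xi|^{2m}$.

\begin{lemma}\label{lem:transfer}
Assume {\rm(S)} and maximal $L^p(H^{\sigma,q})$-regularity. There is $C_1$ such that for every $J\ge1$ there is $R_J$ with the following property. Let $x_0\in\T^d$, and let $\xi_1,\dots,\xi_J\in\R^d$ satisfy $|\xi_1|\ge R_J$ and $|\xi_{l+1}|\ge32|\xi_l|$. For $y_l\in L^p(\Omega_T;\CC^N)$ put
\[z_l(t)=\lambda(\xi_l)\int_0^tX(t,s;x_0,\xi_l)y_l(s)\,ds.\]
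Then
\begin{equation}\label{eq:transfer}
\|(z_l)_{l\le J}\|_{L^p(\Omega_T;\ell^r)}\le C_1\|(y_l)_{l\le J}\|_{L^p(\Omega_T;\ell^r)},\qquad r\in\{p,q,2\}.
\end{equation}
\end{lemma}

\begin{proof}
The case $r=p$ follows by summing the case $J=1$, so let $r\in\{q,2\}$. Let $2^{j_l}\le|\xi_l|<2^{j_l+1}$, and let $n_l$ be a lattice point nearest to $\xi_l$.

By \eqref{eq:local}, the number $\pi_l=\|z_l\|_{L^p(\Omega_T)}+\|y_l\|_{L^p(\Omega_T)}$ is finite. For $t\in I\in\mathcal D_{j_l}$ write
\[z_l(t)=X(t,s)z_l(s)+\lambda(\xi_l)\int_s^tX(t,s')y_l(s')\,ds'.\]
Average over $s$ in the preceding interval, or take $s=0$ if $I$ is the first one. Then \eqref{eq:local} bounds $\E\sup_I|z_l|^p$, and summing over $I$ gives
\begin{equation}\label{eq:zl}
[z_l]_{j_l}\lesssim\pi_l.
\end{equation}

Fix $\eps>0$. Choose smooth scalar functions $\psi_1,\dots,\psi_J$ with $\|\psi_l\|_q=1$, supported in the ball of radius $\eps$ about $x_0$. If $r=2$, take them all equal. Otherwise take them with disjoint supports. Below, $o(1)$ refers to $R_J\to\infty$ with $J$, $\eps$ and the $\psi_l$ fixed. It is uniform in $x_0$ if we use translates of fixed functions. The other constants do not depend on $J$ or $\eps$.

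By Facts \ref{facts}(iii) and the square function description of $H^{\tau,q}$, for each fixed $\tau$ and large $R_J$ we have
\begin{equation}\label{eq:packets}
\Big\|\sum_l|\xi_l|^{-\tau}\psi_le_{n_l}\zeta_l\Big\|_{H^{\tau,q}}\eqsim\Big\|\Big(\sum_l|\psi_l\zeta_l|^2\Big)^{1/2}\Big\|_q=\|(\zeta_l)\|_{\ell^r},\qquad\zeta_l\in\CC^N.
\end{equation}

Put $u_l=|\xi_l|^{-\sigma-2m}\psi_le_{n_l}z_l$. The SDE for $z_l$ and Facts \ref{facts}(iii) give $\LL u_l=(f_l,g_l)$, where
\[f_l=|\xi_l|^{-\sigma}e_{n_l}(\psi_ly_l+\Theta_lz_l),\qquad g_l=|\xi_l|^{-\sigma-m}e_{n_l}\Theta_l'z_l.\]
Here $\Theta_l(t,\omega)$ and $\Theta'_l(t,\omega)$ stay in a bounded subset of $C^\infty$, and
\[|\Theta_l|+|\Theta'_l|\le C\eps|\psi_l|+o(1).\]
Hence the part of $f_l$ containing $\Theta_l$ has norm $\lesssim(\eps+o(1))\pi_l$ in $L^p(\Omega_T;H^{\sigma,q})$. By Facts \ref{facts}(iii), \eqref{eq:compare} and \eqref{eq:zl},
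\[\|g_l\|_{\GG^{\sigma+m\pm1}}\lesssim2^{\pm j_l}(\eps+o(1))\pi_l.\]

To remove $g_l$, fix $L$ so large that Lemma \ref{lem:large} applies for both $\sigma\pm1$, and let $v_l=\LL_L^{-1}(0,g_l)$. Then
\[2^{k(\sigma+2m)}\|P_kv_l\|_{L^p(\Omega_T;L^q)}\lesssim2^{-|k-j_l|}(\eps+o(1))\pi_l.\]
Summing over $k$ shows that $v_l$ has norm $\lesssim(\eps+o(1))\pi_l$ in $L^p(\Omega_T;H^{\sigma+2m,q})$. Moreover, $\LL(u_l-v_l)=(f_l+L\Lambda v_l,0)$.

Apply \eqref{eq:MR} to $\sum_l(u_l-v_l)$ and use \eqref{eq:packets}. The result is
\[\|(z_l)\|_{L^p(\Omega_T;\ell^r)}\le C\|(y_l)\|_{L^p(\Omega_T;\ell^r)}+C(\eps+o(1))\sum_l\pi_l.\]
Choose $\eps$ small compared with $1/J$, and then $R_J$ large. The last term can then be absorbed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
\emph{Step 1} -- Maximal regularity implies \Pc{p}. Take $J=1$, $|\xi|\ge R_1$ and $\lambda=\lambda(\xi)$. For $\zeta\in L^p(\Omega,\F_s;\CC^N)$ let $y(t)=\one_{[s,s+1/\lambda]}(t)X(t,s)\zeta$. Then $z(t)=X(t,s)\zeta$ for $t\ge s+1/\lambda$. By \eqref{eq:transfer} and \eqref{eq:local},
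\[\lambda\int_s^T\E|X(t,s)\zeta|^p\,dt\le C\,\E|\zeta|^p.\]
Lemma \ref{lem:datko} gives \Pc{p}.

\emph{Step 2} -- Maximal regularity and (H) imply \Fc{\nu}. Fix $x_0$, unit vectors $\vartheta\in\R^d$ and $\zeta\in\CC^N$, and an integer $\tau\ge2$. For $\xi=|\xi|\vartheta$ put $s_i=i\tau/\lambda(\xi)$. For $t\in[s_i,s_{i+1})$ define
\begin{align*}
U_\xi(t)&=\one_{\{\lambda(\xi)(t-s_i)\le1\}}|X(t,s_i)\zeta|^\nu,\\
V_\xi(t)&=\one_{\{\lambda(\xi)(t-s_i)>1\}}|X(t,s_i)\zeta|^\nu.
\end{align*}
By Lemma \ref{lem:weak} these processes are bounded in every $L^k(\Omega_T)$ with $k<\infty$. As $|\xi|\to\infty$, they converge weakly in $L^2(\Omega_T)$ to
\[U=\frac1\tau\int_0^1\E'|Y(s)\zeta|^\nu ds,\qquad V=\frac1\tau\int_1^\tau\E'|Y(s)\zeta|^\nu ds.\]
These limits depend on $(t,\omega)$ through the frozen coefficients.

Given $J$, choose $\xi_1,\dots,\xi_J$ successively on the ray through $\vartheta$, as in Lemma \ref{lem:transfer} and with $|\xi_1|\ge J$. By weak convergence we can arrange that the functions $U_{\xi_l}-U$ have pairwise inner products of modulus at most $1/J$, and likewise the functions $V_{\xi_l}-V$. Then, as $J\to\infty$,
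\begin{equation}\label{eq:LLN}
\bar U_J:=\frac1J\sum_lU_{\xi_l}\to U,\qquad\bar V_J:=\frac1J\sum_lV_{\xi_l}\to V
\end{equation}
in $L^2(\Omega_T)$, and hence in every $L^k(\Omega_T)$.

Let $t_0<t_1\le T$ and $E\in\F_{t_0}$. Write $s_{l,i}$ for the grid belonging to $\xi_l$. For signs $\epsilon_{l,i}=\pm1$, apply \eqref{eq:transfer} with $r=\nu$ and
\[y_l(t)=\one_E\sum_{i:\,t_0\le s_{l,i}\le t_1}\epsilon_{l,i}\,\one_{[s_{l,i},\,s_{l,i}+1/\lambda(\xi_l)]}(t)\,X(t,s_{l,i})\zeta.\]
The right side of \eqref{eq:transfer} does not depend on the signs. For $t\le t_1$ we have
\[z_l(t)=\one_E\sum_{i:\,t_0\le s_{l,i}\le t}\epsilon_{l,i}\min\{\lambda(\xi_l)(t-s_{l,i}),1\}\,X(t,s_{l,i})\zeta.\]
Multiply $z_l(t)$ by the sign of the last term of this sum, which does not change $|z_l(t)|$. Averaging over all signs then leaves only that term. With $h=\tau/\lambda(\xi_1)$, convexity of the norm yields
\[\int_{t_0+h}^{t_1}\E\,\one_E\bar V_J^{p/\nu}\,dt\le C_1^p\int_{t_0}^{(t_1+h)\wedge T}\E\,\one_E\bar U_J^{p/\nu}\,dt.\]

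Let $J\to\infty$ and use \eqref{eq:LLN}. The rectangles $(t_0,t_1]\times E$ form a semiring generating the predictable $\sigma$-algebra, and $U,V$ agree almost everywhere with predictable processes. Hence $V\le C_1^\nu U$ almost everywhere. Multiplying by $\tau$ and letting $\tau\to\infty$ gives
\[\int_0^\infty\E'|Y(s)\zeta|^\nu ds\le(1+C_1^\nu)\int_0^1\E'|Y(s)\zeta|^\nu ds\le C.\]
Outside one null set this holds for a countable dense set of $(x_0,\vartheta,\zeta)$, and then for all of them by Fatou's lemma. The increments of $Y$ are stationary and independent, so Lemma \ref{lem:datko} applies and gives \Fc{\nu}.

This proves (i). Part (ii) follows from (i), Proposition \ref{prop:check} and Theorem \ref{thm:mr}.

\emph{Step 3} -- Proof of (iii). Assume \eqref{eq:ivp}, and fix $x_0,\vartheta,\zeta,\tau$ as before. Dilating a bump function gives real $\psi,\psi'$, supported in the ball of radius $\eps$ about $x_0$, with $\int\psi\psi'=1$ and with $\|\psi\|_q+\|\psi'\|_{q'}\le C$ uniformly in $\eps$. Let $\xi=|\xi|\vartheta$ and $\lambda=\lambda(\xi)$, and let $n$ be a lattice point nearest to $\xi$. Let $u$ be the solution with $u_0=|\xi|^{-\sigma_0}\psi e_n\zeta$, and put
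\[z(t)=|\xi|^{\sigma_0}\int_{\T^d}u(t)\psi'e_{-n}\,dx,\qquad S=\sup_t\|u(t)\|_{B^{\sigma_0}_{q,p}}.\]
For large $|\xi|$, Facts \ref{facts}(iii), duality and \eqref{eq:ivp} give
\[\E S^p+\lambda\int_0^T\E|z(t)|^pdt\le C,\]
with $C$ independent of $\eps$.

Apply the adjoints of $A$ and $B$ to the test function and use Facts \ref{facts}(ii) and (iii). This gives $z(0)=\zeta$ and
\[dz+a(x_0,\xi)z\,dt=\lambda\varrho\,dt+\big(b(x_0,\xi)z+\lambda^{1/2}\varrho'\big)\,dW,\]
where $|\varrho|+|\varrho'|\lesssim(\eps+o(1))S$ as $|\xi|\to\infty$. The Burkholder--Davis--Gundy inequality, iterated over short subintervals of $[0,\tau/\lambda]$, yields
\[\E\sup_{t\le\tau/\lambda}|z(t)-X(t,0)\zeta|^p\le C_\tau(\eps+o(1))^p.\]
Let $|\xi|\to\infty$, using \eqref{eq:stab}. Then let $\eps\to0$, and finally $\tau\to\infty$. We find $\int_0^\infty\E'|Y(s)\zeta|^pds\le C$. Lemma \ref{lem:datko} gives \Fc{p}, and Proposition \ref{prop:check}(iii) gives \Pc{p}.
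\end{proof}

\begin{remark}
In the situation of (iii), one number governs both problems. The moment Lyapunov exponent $\lim_{\tau\to\infty}\tau^{-1}\log\E'|Y(\tau)|^r$, see \cite{Arn}, exists by submultiplicativity. It is negative exactly when $\E'|Y(\tau)|^r<1$ for some $\tau$, which is an open condition on $(r,x,\vartheta)$. By compactness, it is negative for all $(x,\vartheta)$ exactly when \Fc{r} holds, and these $r$ form an interval $(1,p_*)$ with $1\le p_*\le\infty$. Thus \eqref{eq:ivp} holds if and only if $p<p_*$, and maximal regularity holds if and only if $\max\{p,q,2\}<p_*$.
\end{remark}

\section{Examples}\label{sec:ex}

\subsection{The equation of Brze\'zniak and Veraar}
For \eqref{eq:BV} we have $m=1$, $a=\xi^2$ and $b=2i\alpha\xi+2\beta|\xi|$. Here $|\xi|$ is smoothed on $(-1,1)$ without changing its value at $0$.

\begin{theorem}\label{thm:BV}
Let $p,q\in(1,\infty)$ and $\sigma\in\R$, and consider \eqref{eq:BV}.
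\begin{enumerate}[\rm(i)]
\item Maximal $L^p(H^{\sigma,q})$-regularity holds if and only if \eqref{eq:newcond} holds.
\item The conclusion of Theorem \ref{thm:ivp} holds if and only if $2\alpha^2+2\beta^2(p-1)<1$.
\item Let $2\alpha^2+2\beta^2(p-1)=1$. The solution $u(t)=\sum_nX(t,0;n)\hat u_0(n)e_n$ belongs to $L^p(\Omega_T;H^{\sigma,q})$ for every $u_0\in L^p(\Omega,\F_0;H^{\sigma,q})$ if and only if $\beta=0$ or $p\ge\max\{2,q'\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
For $|\xi|\ge1$ we have
\[\E\big(|X(t,s)|^r\,\big|\,\F_s\big)=\exp\big(-r\xi^2(t-s)(1-2\alpha^2-2\beta^2(r-1))\big).\]
So (i) and (ii) follow from Theorem \ref{thm:sharp}.

(iii): If $\beta=0$, then $u(t)$ is a translate of $u_0$. Let $\beta\ne0$. We may take $\sigma=0$ and, by independence, $u_0$ deterministic. By the boundedness of the Riesz projection and by reflection, we may also assume that $\hat u_0(n)=0$ for $n<0$. For $n\ge0$,
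\[X(t,0;n)=\exp\big(-(2p\beta^2+4i\alpha\beta)tn^2+2(\beta+i\alpha)n\,w(t)\big).\]
Let $G(\eta)=e^{-(2p\beta^2+4i\alpha\beta)\eta^2}$, and let $G_{t,y}$ be the multiplier with symbol $G(\sqrt t(n-y))$. Substitute $w(t)=2p\beta ty$ and complete the square, as in \cite{BV}. Up to a translation and a unimodular factor, $u(t)$ equals $e^{2p\beta^2ty^2}G_{t,y}u_0$. The density of $y$ is $c\sqrt t\,e^{-2p^2\beta^2ty^2}$. The exponentials cancel, and
\begin{equation}\label{eq:crit}
\E\|u(t)\|_q^p=c\sqrt t\int_\R\|G_{t,y}u_0\|_q^p\,dy.
\end{equation}

For $y\in[n,n+1]$ we have $\|G_{t,y}u_0\|_q\gtrsim|\hat u_0(n)|$. Hence \eqref{eq:crit} is at least $c'\sqrt t\sum_n|\hat u_0(n)|^p$. If $u$ always lies in $L^p(\Omega_T;L^q)$, the closed graph theorem gives $\|\hat u_0\|_{\ell^p}\lesssim\|u_0\|_q$. Lacunary polynomials then force $p\ge2$, and Dirichlet kernels force $p\ge q'$.

Conversely, for $t\le T$ the kernel of $G_{t,y}$ has $L^1$-norm $O(1)$ and $L^\infty$-norm $O(t^{-1/2})$. Consider the map $u_0\mapsto(G_{t,y}u_0)_y$ from $L^q$ to $L^p(\sqrt t\,dy;L^q)$. It is bounded uniformly in $t$ for $p=\infty$ and $1\le q\le\infty$. By Plancherel's theorem the same holds for $p=q=2$. By interpolation it holds whenever $p\ge\max\{q,q'\}$.

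The case $2\le p<q$ remains. Write $G$ as the square of a Gaussian. Apply Young's inequality from $L^p$ to $L^q$ to one factor, and the bound just proved, with $q=p$, to the other. This gives $\E\|u(t)\|_q^p\lesssim t^{-(1-p/q)/2}\|u_0\|_p^p$, which is integrable in $t$.
\end{proof}

\subsection{Differential operators with nonsmooth coefficients}

\begin{corollary}\label{cor:rough}
Let $m$ be an integer and let $(p,q)$ be admissible. Let
\[A=\sum_{|\alpha|\le2m}a_\alpha\partial^\alpha,\qquad B=\sum_{|\alpha|\le m}b_\alpha\partial^\alpha\]
have bounded progressive matrix coefficients. Assume that, uniformly in $(t,\omega)$, the leading $a_\alpha$ are continuous in $x$ and the $b_\alpha$ are bounded in $C^m(\T^d;\ell^2)$.

If the principal symbols satisfy \Pc{\nu}, then for all $f\in L^p(\Omega_T;L^q)$ and $g\in L^p(\Omega_T;H^{m,q})$, problem \eqref{eq:main} with $u_0=0$ has a unique solution in $L^p(\Omega_T;H^{2m,q})$, and \eqref{eq:SMR} holds with $\sigma=0$. The converse is true in the cases {\rm(a)--(c)} of Theorem \ref{thm:sharp}.
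\end{corollary}

\begin{proof}
By \eqref{eq:NVW}, the deterministic maximal regularity of $\Lambda$ and the contraction principle, the conclusion holds for $(A+L\Lambda,B)$ with $L$ large. By the method of continuity it suffices to prove the a priori estimate for $(A+\theta\Lambda,B)$, uniformly in $\theta\in[0,L]$.

Freeze the principal parts at a point $x_i$ and add $\theta\Lambda$. Theorem \ref{thm:mr} applies to the resulting pair, with a constant independent of $x_i$ and $\theta$. By uniqueness, the estimate holds on every interval $[0,t]$ with the same constant. Let $\|\cdot\|_{k,t}$ denote the norm of $L^p(\Omega_t;H^{k,q})$, and let $D$ be the norm of the data.

Take a finite smooth partition of unity $(\psi_i)$, with $\psi_i$ supported in the ball of radius $\eps$ about $x_i$. Leibniz' rule gives
\[\|\psi_iu\|_{2m,t}\le\delta(\eps)\|\psi_iu\|_{2m,t}+C_\eps\big(D+\|u\|_{2m-1,t}\big),\]
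where $\delta(\eps)\to0$ as $\eps\to0$. Absorb the first term, sum over $i$ and interpolate. This gives $\|u\|_{2m,t}\lesssim D+\|u\|_{0,t}$. The equation gives $\E\|u(t)\|_q^p\lesssim D^p+\|u\|_{2m,t}^p$, and Gronwall's lemma completes the estimate.

For the converse, repeat the proof of Lemma \ref{lem:transfer} with $\sigma=0$. By Leibniz' rule, the error in $f_l$ and the term $g_l$ have norms $\lesssim(\delta(\eps)+o(1))\pi_l$ in $L^p(\Omega_T;L^q)$ and $L^p(\Omega_T;H^{m,q})$, respectively. So \eqref{eq:SMR} applies directly to $\sum_lu_l$ and gives \eqref{eq:transfer}. Steps 1 and 2 of the proof of Theorem \ref{thm:sharp}, and Proposition \ref{prop:check}, use only continuity in $x$.
\end{proof}

\begin{remark}\label{rem:WD}
The conditions of \cite{DLZ} and \cite{WD} with exponent $p$ imply \eqref{eq:coer} with $r=p$. In \cite{DLZ} one has $b_k=i\sigma_k(\xi)$ with real matrices $\sigma_k$, and $|\re(b_k\zeta,\zeta)|\le|(\sigma_k-S)\zeta|$ for every real symmetric matrix $S$. In \cite{WD} one has $N=1$, and $b$ is imaginary for odd $m$ and real for even $m$. On the torus, both conditions therefore give maximal $L^p(L^q)$-regularity for $2\le q\le p$. By Theorem \ref{thm:sharp}, the condition of \cite{WD} does not suffice in general when $m$ is even and $q>p$.
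\end{remark}

\subsection{Systems that are measurable in time}
The next result shows that the restriction to cases (a)--(c) in Theorem \ref{thm:sharp} cannot be dropped.

\begin{proposition}\label{prop:counter}
Let $p<\nu$. There is a system with $d=m=1$ and $N=2$, satisfying {\rm(S)} and {\rm(H)}, that has maximal $L^p(H^{\sigma,q})$-regularity for all $\sigma$ but violates \Pc{\nu}.
\end{proposition}

\begin{proof}
Let $T=1$, $I_k=(2^{-k-1},2^{-k}]$ and $n_k=4^k$. Use one Brownian motion, and for $t\in I_k$ put
\[a=\xi^2\big(\kappa I+\Gamma(n_k^2t)\big),\qquad b=\beta\xi I,\qquad\Gamma(t)=\begin{pmatrix}i&\frac14e^{-2it}\\ \frac14e^{2it}&-i\end{pmatrix}.\]
Let $V$ be the propagator of $V'=-\xi^2\Gamma(n_k^2t)V$, and let $\kappa_r=\kappa-(r-1)\beta^2/2$. Then
\[\E\big(|X(t,s)|^r\,\big|\,\F_s\big)^{1/r}=e^{-\kappa_r\xi^2(t-s)}|V(t,s)|.\]
Since $p<\nu$, we can choose real $\kappa,\beta$ with $\kappa_p=\frac12$ and $\kappa_\nu=\frac18$.

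Let $s,t\in I_k$ and $\mu=\xi^2/n_k^2$. Pass to the rotating frame $\operatorname{diag}(e^{-in_k^2t},e^{in_k^2t})$. This gives $|V(t,s)|=|e^{n_k^2(t-s)G}|$, where
\[G=\begin{pmatrix}-i(\mu-1)&-\mu/4\\-\mu/4&i(\mu-1)\end{pmatrix},\qquad G^2=\Big(\frac{\mu^2}{16}-(\mu-1)^2\Big)I.\]
Hence $|V(t,s)|\le e^{\xi^2(t-s)/4}$, with equality for $\mu=1$. So \Pc{p} holds, while \Pc{\nu} fails because $n_k^2|I_k|\to\infty$. If $\mu\notin[\frac12,2]$, then $|\mu-1|\ge\mu/2$, and the formula for $G^2$ gives $|V(t,s)|\le2$.

Choose a smooth $\chi\ge0$, supported in $\{\frac12\le|\xi|\le2\}$, with $\chi=1$ on $\{\frac12\le\xi^2\le2\}$. Put $c(t,\xi)=\xi^2\chi(\xi/n_k)$ for $t\in I_k$, and replace $a$ by $a+c$. The new propagator $\tilde V$ has norm at most $\min\{2,e^{\xi^2|I_k|/4}\}$ on every subinterval of $I_k$. At most $1+\log_2(1+\xi^2(t-s))$ intervals $I_k\subseteq[s,t]$ satisfy $\xi^2|I_k|>1$. Therefore $|\tilde V(t,s)|\lesssim1+\xi^2(t-s)$ for all $s\le t$, and $(a+c,b)$ satisfies \Pc{\nu}.

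Now let $f\in L^p(\Omega_T;H^{\sigma,q})$. By Proposition \ref{prop:iso} the original system has a unique $L^p$-solution. It equals $u=Q_0f$, because the symbols do not depend on $x$. By \eqref{eq:point} and \eqref{eq:Zuse}, the function
\[t\mapsto\sup_j2^{j(\sigma+2)}\|P_ju(t)\|_{L^p(\Omega;L^q)}\]
is bounded by a multiple of the maximal function of $s\mapsto\|f(s)\|_{L^p(\Omega;H^{\sigma,q})}$. At each time, $\Op(c)u$ involves at most three dyadic blocks. Hence its norm in $L^p(\Omega_T;H^{\sigma,q})$ is bounded by a multiple of the norm of $f$. Finally, $u$ solves the system with symbols $(a+c,b)$ and forcing $f+\Op(c)u$. Theorem \ref{thm:mr} gives \eqref{eq:MR}.
\end{proof}

\appendix
\section{Linear stochastic differential equations}\label{app}

Consider an equation of the form \eqref{eq:X} and a number $\lambda>0$ such that the normalized coefficients $c=(\lambda^{-1}a,\lambda^{-1/2}b)$ are bounded by $C_0$. Let $\tilde X$ and $\tilde c$ belong to a second such equation. For $k\ge2$ and $\tau>0$, the inequalities of Burkholder--Davis--Gundy and Gronwall give
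\begin{align}
\E\Big(\sup_{s\le t\le s+\tau/\lambda}|X(t,s)|^k\,\Big|\,\F_s\Big)&\le C,\label{eq:local}\\
\E\Big(\sup_{s\le t\le s+\tau/\lambda}|(X-\tilde X)(t,s)|^k\,\Big|\,\F_s\Big)&\le C\,\E\Big(\lambda\int_s^{s+\tau/\lambda}|c-\tilde c|^{2k}dt\,\Big|\,\F_s\Big)^{1/2}.\label{eq:stab}
\end{align}
Here $C=C(C_0,k,\tau,N)$, and intervals are truncated at $T$.

Under (S), $X(t,0;x,\xi)$ has an invertible version that is continuous in $t$ and smooth in $(x,\xi)$. Its derivatives solve the differentiated equations; see \cite[Chapter 4]{Kun}. We use this version and put $X(t,s)=X(t,0)X(s,0)^{-1}$.

\begin{lemma}\label{lem:Z}
Assume {\rm(S)} and \Pc{r}, and let $K\ge0$. There are $\eta,C>0$ such that
\[Z_j(s)=\sup_{s\le t\le T}e^{\eta\lambda_j(t-s)}|\tilde\varphi_jX(t,s)|_{0,K}\]
satisfies $\E(Z_j(s)^r\,|\,\F_s)\le C$ for all $j$ and $s$.
\end{lemma}

\begin{proof}
Use the variable $v=(x,2^{-j}\xi)$ with $\xi\in D_j$. It ranges over one of two fixed compact domains. All $v$-derivatives of $\lambda_j^{-1}a$ and $\lambda_j^{-1/2}b$ are bounded there, uniformly in $j$. Put $s_i=s+i/\lambda_j$. The differentiated equations form a linear system, so \eqref{eq:local} gives
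\[\E\Big(\sup_{s_i\le t\le s_{i+1}}|\partial_v^\alpha X(t,s_i)|^r\,\Big|\,\F_{s_i}\Big)\le C_\alpha.\]

For $t\in[s_n,s_{n+1}]$ write
\[X(t,s)=X(t,s_n)X(s_n,s_{n-1})\cdots X(s_1,s_0).\]
A derivative of order $k$ is a sum of $(n+1)^k$ products. In each of them at most $k$ factors are differentiated. The other factors, apart from the leftmost one, merge into at most $k+1$ propagators over intervals of total length at least $(n-k)/\lambda_j$. Apply \Pc{r} to these propagators and the preceding bound to the remaining factors, conditioning successively from the latest interval to the earliest. For $|\alpha|\le k$ we obtain
\[\E\Big(\sup_{s_n\le t\le s_{n+1}}|\partial_v^\alpha X(t,s)|^r\,\Big|\,\F_s\Big)\le C_k(n+1)^{kr}e^{-\delta'n},\]
with $\delta'>0$ independent of $j$. For $j=0$ this uses only that $n\le T$.

Take $k=K+2d+1$, integrate over $v$ and use the Sobolev embedding $W^{k,r}\subseteq C^K$. Finally, multiply by $e^{\eta r(n+1)}$ with $\eta r<\delta'$ and sum over $n$.
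\end{proof}

\begin{lemma}\label{lem:datko}
Let the normalized coefficients be bounded by $C_0$, and allow $T=\infty$. Suppose that
\[\lambda\int_s^T\E|X(t,s)\zeta|^r\,dt\le C_2\,\E|\zeta|^r\]
for all $s$ and all $\zeta\in L^r(\Omega,\F_s;\CC^N)$. Then $\E(|X(t,s)|^r\,|\,\F_s)\le Me^{-\lambda(t-s)/C_2}$, where $M=M(C_0,C_2,r,N)$.
\end{lemma}

\begin{proof}
Let $\phi(t)=\E|X(t,s)\zeta|^r$ and $\Psi(t)=\lambda\int_t^T\phi$. The hypothesis at time $t$ gives $\Psi\le C_2\phi=-C_2\Psi'/\lambda$. Hence
\[\Psi(t)\le C_2e^{-\lambda(t-s)/C_2}\,\E|\zeta|^r.\]
By \eqref{eq:local}, we have $\phi(t)\lesssim\Psi(t-1/\lambda)$ for $t\ge s+1/\lambda$, and $\phi(t)\lesssim\E|\zeta|^r$ otherwise. Now let $\zeta$ be a basis vector multiplied by the indicator of a set in $\F_s$.
\end{proof}

\begin{lemma}\label{lem:weak}
Assume {\rm(S)} and {\rm(H)}. Fix $x,\vartheta,\zeta,\tau$ and an interval $I\subseteq[0,\tau]$. For $\xi=|\xi|\vartheta$ with $|\xi|\ge1$ let $\lambda=|\xi|^{2m}$ and $s_i=i\tau/\lambda$. Put
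\[H_\xi(t)=\one_I(\lambda(t-s_i))\,|X(t,s_i;x,\xi)\zeta|^\nu,\qquad t\in[s_i,s_{i+1}).\]
Then $H_\xi$ is bounded in every $L^k(\Omega_T)$ with $k<\infty$. As $|\xi|\to\infty$, it converges weakly in $L^2(\Omega_T)$ to $H=\tau^{-1}\int_I\E'|Y(s)\zeta|^\nu ds$.
\end{lemma}

\begin{proof}
Boundedness follows from \eqref{eq:local}. The normalized coefficients converge uniformly to the bounded progressive process $(a_0,b_0)(\cdot,x,\vartheta)$. Approximate this process in $L^2(\Omega_T)$ by uniformly bounded adapted step processes $\tilde c$. Apply \eqref{eq:local} and \eqref{eq:stab} on each $[s_i,s_{i+1}]$, and sum using H\"older's inequality. This shows that passing to $\tilde c$ changes $H_\xi$ and $H$ arbitrarily little in $L^2(\Omega_T)$, uniformly for large $|\xi|$.

So we may assume that the normalized coefficients are a fixed adapted step process. On all but boundedly many of the intervals $(s_i,s_{i+1})$, they are constant in time and $\F_{s_i}$-measurable. On such an interval Brownian scaling gives
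\[\E\Big(\int_{s_i}^{s_{i+1}}(H_\xi-H)\,dt\,\Big|\,\F_{s_i}\Big)=0.\]
Hence the integral of $H_\xi-H$ over $(t_0,t_1]\times E$ is $O(1/\lambda)$ whenever $E\in\F_{t_0}$. The indicators of these rectangles span a dense subspace of the progressive processes in $L^2(\Omega_T)$, and the lemma follows.
\end{proof}

\end{document}
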